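# Products of SG Fourier integral operators: the exact criterion, the optimal smallness constant, and the optimal growth in the number of factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ascanelli and Coriasco proved that a product of $M$ SG Fourier integral operators is again such an operator if the total size of the phases is sufficiently small. We improve this in three ways. We replace smallness by a necessary and sufficient condition. We find the optimal bound on the first and second derivatives of the phases that forces this condition; in dimension one it is $\log(2+\sqrt3)/\sqrt3$. Finally, we show that the $l$-th seminorm of the amplitude of a product of $M$ contractions is $O(M^{l+\max(l,n)})$, in place of the known exponential bound. This exponent is optimal for all $l$ and $n$.

## 1. Introduction

### 1.1 Setting

For $\mathbf m=(m,\mu)\in\mathbb R^2$, the class $S^{\mathbf m}$ consists of the $a\in C^\infty(\mathbb R^{2n})$ with finite seminorms
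$$\|a\|_{\mathbf m,l}=\max_{|\alpha+\beta|\le l}\ \sup_{x,\xi}\ \langle x\rangle^{|\beta|-m}\langle\xi\rangle^{|\alpha|-\mu}|\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|.$$
Write $\mathbf 0=(0,0)$ and $\mathbf 1=(1,1)$. An amplitude $a\in S^{\mathbf m}$ is *elliptic* if $|a|\ge c\langle x\rangle^m\langle\xi\rangle^\mu$ outside a compact set. Put $W_{\mathbf m}=\langle x\rangle^m\langle D\rangle^\mu$, and let $H^{\mathbf m}$ be the space with norm $\|W_{\mathbf m}u\|_{L^2}$.

The class $\mathcal P$ of phases consists of the real $\varphi\in S^{\mathbf 1}$ with $\langle\varphi_x\rangle\asymp\langle\xi\rangle$ and $\langle\varphi_\xi\rangle\asymp\langle x\rangle$. A phase is *regular* if $\inf|\det\varphi_{x\xi}|>0$. A set of (regular) phases is *bounded* if all these conditions hold uniformly on it. The operator
$$\operatorname{Op}_\varphi(a)u(x)=(2\pi)^{-n}\int e^{i\varphi(x,\xi)}a(x,\xi)\hat u(\xi)\,d\xi$$
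is of *type I*, and its adjoint is of *type II*. For $\varphi=x\cdot\xi$ we write $\operatorname{Op}(a)$. A regular phase defines a symplectic diffeomorphism
$$\chi_\varphi:(\varphi_\xi(x,\eta),\eta)\mapsto(x,\varphi_x(x,\eta)).$$

With $J=\varphi-x\cdot\xi$, the size of a phase is
$$\tau(\varphi)=\max_{1\le|\alpha+\beta|\le2}\ \sup_{x,\xi}\ \langle x\rangle^{|\beta|-1}\langle\xi\rangle^{|\alpha|-1}|\partial_x^\beta\partial_\xi^\alpha J|.$$
The size used in [AC] is $\bar\tau(\varphi)=\|J\|_{\mathbf 1,2}\ge\tau(\varphi)$, which also bounds $J$ itself.

The *multi-product* $\varphi_1\sharp\cdots\sharp\varphi_M(x,\xi)$ is the critical value of
$$\sum_{j=1}^M\varphi_j(x_{j-1},\xi_j)-\sum_{j=1}^{M-1}x_j\cdot\xi_j,\qquad x_0=x,\quad \xi_M=\xi,\tag{1.1}$$
in the variables $(x_j,\xi_j)_{0<j<M}$. It is defined when there is exactly one critical point for each $(x,\xi)$.

### 1.2 Previous results

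Ascanelli and Coriasco [AC, Theorem 4.3] proved the following. If the $\varphi_j$ are regular and $\sum\bar\tau(\varphi_j)\le\tau\le1/4$ for a sufficiently small, unspecified $\tau$, then
$$\operatorname{Op}_{\varphi_1}(a_1)\cdots\operatorname{Op}_{\varphi_M}(a_M)=\operatorname{Op}_{\varphi_1\sharp\cdots\sharp\varphi_M}(a),\qquad \|a\|_{\mathbf m,l}\le C\prod_j\|a_j\|_{\mathbf m_j,l'},\tag{1.2}$$
where $\mathbf m=\sum\mathbf m_j$. In their application the constant is $C=C_l^{M-1}$. The theorem is used in the same form in [AAC], and I know of no later strengthening. Its model is the Kumano-go–Taniguchi theorem for Hörmander classes [KT, Ta, K], which also has a smallness hypothesis and an exponential constant.

Larger classes of SG Fourier integral operators were studied by Andrews [An] and Contini [Con]. Bony [Bo] defined general Fourier integral operators by twisted commutators, extending Beals's criterion [Be]; see also [IN]. For Wiener algebras of Fourier integral operators, a determinant condition is known to give a type I representation [CGNR], but not with SG amplitudes.

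### 1.3 New results

Let $\varphi_1,\dots,\varphi_M$ be regular phases and let $a_j\in S^{\mathbf m_j}$. For each $j$, either

- $A_j=\operatorname{Op}_{\varphi_j}(a_j)$ and $\chi_j=\chi_{\varphi_j}$, or
- $A_j=\operatorname{Op}_{\varphi_j}(a_j)^*$ and $\chi_j=\chi_{\varphi_j}^{-1}$.

Put
$$A=A_1\cdots A_M,\qquad \mathbf m=(m,\mu)=\sum_j\mathbf m_j,$$
$$\chi=\chi_1\circ\cdots\circ\chi_M=(X(y,\eta),\Xi(y,\eta)),\qquad \Delta=\det\partial_yX .$$

**Theorem A (exact criterion).** *The following are equivalent.*

1. $\liminf_{|y|+|\eta|\to\infty}|\Delta(y,\eta)|>0$.
2. *There is $\phi\in\mathcal P$ such that, for all amplitudes $a_j$, one has $A=\operatorname{Op}_\phi(a)$ with $a\in S^{\mathbf m}$.*
3. *For some elliptic $a_j$, one has $A=\operatorname{Op}_\phi(a)$ with some $\phi\in\mathcal P$ and some SG amplitude $a$, of any order.*

*If $\inf|\Delta|>0$, then $\phi$ in (2) can be taken regular, with $\chi_\phi=\chi$. If all factors are of type I, the multi-product exists and lies in $\mathcal P$ if and only if $\inf|\Delta|>0$, and it is then such a $\phi$.*

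There is no smallness assumption, and no condition on partial products.

For $0<\kappa\le1$ define
$$T(\kappa)=\frac{\theta}{\sinh\theta}<1,\quad\text{where }\cosh\theta=1+\kappa,\ \theta>0,\qquad\qquad \tau_n^*=\frac{T(n^{-1/2})}{n}.$$

**Theorem B (optimal constant).** *Let all factors be of type I.*

(a) *If $\sum_j\tau(\varphi_j)\le\tau_n^*$, then $\inf|\Delta|>0$. Hence the multi-product is a regular phase and $A=\operatorname{Op}_{\varphi_1\sharp\cdots\sharp\varphi_M}(a)$ with $a\in S^{\mathbf m}$. If $\sum_j\tau(\varphi_j)\le\tau<\tau_n^*$, then $|\Delta|\ge c(n,\tau)>0$.*

(b) *For every $\tau>\tau_n^*$ there are $M$ and regular phases with $\sum_j\tau(\varphi_j)<\tau$ such that, for all elliptic $a_j$, the product $A$ is not of type I.*

(c) *For every $\tau>T(1/n)/n$ there is such an example with $\sum_j\bar\tau(\varphi_j)<\tau$.*

Numerically,
$$\tau_1^*=\frac{\log(2+\sqrt3)}{\sqrt3}\approx0.760,\qquad\tau_2^*\approx0.408,\qquad\tau_3^*\approx0.281,\qquad n\tau_n^*\to1 .$$
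For the size $\bar\tau$, the threshold equals $\tau_1^*$ when $n=1$. For $n\ge2$ we only place it between $T(n^{-1/2})/n$ and $T(1/n)/n$, whose ratio tends to $1$. This is enough to show that $\sum\bar\tau(\varphi_j)\le1/4$ is a sufficient condition exactly when $n\le3$.

Put $\mathbf s_j=(-m,0)+\mathbf m_1+\dots+\mathbf m_j$ for $0\le j\le M$, so that $A_j:H^{\mathbf s_j}\to H^{\mathbf s_{j-1}}$. For factors of order $\mathbf 0$ all these spaces are $L^2$.

**Theorem C (optimal growth).** *Suppose that the $\varphi_j$ lie in a fixed bounded set of regular phases, that the $\mathbf s_j$ lie in a fixed bounded set, and that*
$$|\Delta|\ge c>0,\qquad \sum_j\|\varphi_j-x\cdot\xi\|_{\mathbf 1,k}\le K_k\quad(k=0,1,\dots).\tag{1.3}$$
*Write $A=\operatorname{Op}_\phi(a)$ with $\chi_\phi=\chi$, and let $d(l)=l+\max(l,n)$. For each $l$ there are $l'$ and $C_l$, independent of $M$, such that*
$$\|a\|_{\mathbf m,l}\le C_l\Big(M+\sum_{j=1}^M\frac{\|a_j\|_{\mathbf m_j,l'}}{\nu_j}\Big)^{d(l)}\prod_{j=1}^M\nu_j\tag{1.4}$$
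*for all positive numbers $\nu_j\ge\|A_j\|_{H^{\mathbf s_j}\to H^{\mathbf s_{j-1}}}$.*

*In particular, for $L^2$ contractions with amplitudes in a bounded subset of $S^{\mathbf 0}$,*
$$\|a\|_{\mathbf 0,l}\le C_l\,M^{\,l+\max(l,n)} .$$
*For every $n$ and $l$ this order of growth is attained, already by pseudodifferential operators.*

The $K_k$ need not be small. The hypotheses on the phases hold under the standing assumptions (3.1)–(3.2) of [AC]. By Theorem B they hold more generally for type I factors with $\sum\tau(\varphi_j)\le\tau<\tau_n^*$ that satisfy the second condition in (1.3).

Choosing $\nu_j=C_0\|a_j\|_{\mathbf m_j,l'}$ recovers (1.2) with $C=C_lM^{d(l)}C_0^M$, where $C_0$ is independent of $l$. Estimate (1.4) shows that exponential growth can come only from the operator norms.

We use Bony's twisted commutators instead of a $2n(M-1)$-dimensional oscillatory integral. The main analytic step is a commutator criterion with sharp dependence on a large parameter (Proposition 4).

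## 2. Preliminaries

Unmarked operator norms are $L^2$ operator norms.

### 2.1 The calculus for a single phase

We use the following results of Coriasco [Co]; see also [CT] and [AC, Section 2].

**(F1)** Let $\varphi\in\mathcal P$, $a\in S^{\mathbf m}$ and $p\in S^{\mathbf t}$. Then $\operatorname{Op}(p)\operatorname{Op}_\varphi(a)$ and $\operatorname{Op}_\varphi(a)\operatorname{Op}(p)$ are of type I with phase $\varphi$. Their amplitudes have asymptotic expansions $\sum_kc_k$ with $c_k\in S^{\mathbf m+\mathbf t-k\mathbf 1}$, where
$$c_0=(p\circ F)\,a,\qquad \operatorname{supp}c_k\subset\operatorname{supp}a\cap F^{-1}(\operatorname{supp}p).$$
Here $F=(x,\varphi_x)$ in the first case and $F=(\varphi_\xi,\xi)$ in the second. Also $\operatorname{Op}(p)^*-\operatorname{Op}(\bar p)\in\operatorname{Op}(S^{\mathbf t-\mathbf 1})$.

**(F2)** Operators of both types are continuous on $\mathcal S$ and $\mathcal S'$. For regular $\varphi$, one has $\|\operatorname{Op}_\varphi(a)\|\le C\|a\|_{\mathbf 0,l_0}$ for some $l_0$.

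**(F3)** An operator of either type with regular phase and elliptic amplitude has an inverse modulo operators with Schwartz kernel. This inverse has the other type, the same phase and the opposite order.

The estimates that prove (F1) and (F2) involve only finitely many seminorms at a time, and we use them in this uniform form. Each seminorm of a resulting amplitude or remainder is at most a constant times a seminorm of $a$ times a seminorm of $p$. All constants are uniform for phases and orders in bounded sets.

### 2.2 Generating functions

An *SG map* is a map $F=(F_1,F_2)$ of $\mathbb R^{2n}_{y,\eta}$ to itself with $F_1\in S^{(1,0)}$, $F_2\in S^{(0,1)}$, $\langle F_1\rangle\asymp\langle y\rangle$ and $\langle F_2\rangle\asymp\langle\eta\rangle$. Such maps are proper. By the chain rule, $p\mapsto p\circ F$ preserves every $S^{\mathbf m}$, and compositions of SG maps are SG maps.

**Lemma 1.** *Local inverses of an SG map $F$ satisfy the estimates of an SG map wherever $|\det F'|\ge c>0$. If this holds everywhere, $F$ is a diffeomorphism. The bounds depend only on $c$ and the bounds for $F$.*

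*Proof.* Let $E=\operatorname{diag}(\langle y\rangle I,\langle\eta\rangle I)$. The matrix $Q=(E\circ F)^{-1}F'E$ has entries in $S^{\mathbf 0}$, and $|\det Q|\asymp|\det F'|$. So $Q^{-1}$ satisfies the $S^{\mathbf 0}$ estimates where $|\det F'|\ge c$. A local inverse $G$ satisfies $G'=((EQ^{-1})\circ G)E^{-1}$, and repeated differentiation gives the estimates. A proper local diffeomorphism of Euclidean space is a covering, hence a diffeomorphism. ∎

Apply this to $(\varphi_\xi,\xi)$ and $(x,\varphi_x)$. It follows that $\chi_\varphi^{\pm1}$ are SG maps, and hence so are $\chi^{\pm1}$.

**Lemma 2.** *Under condition (1) of Theorem A there is $\phi\in\mathcal P$ such that, for $(y,\eta)$ outside a compact set,*
$$y=\phi_\xi(X(y,\eta),\eta),\qquad \Xi(y,\eta)=\phi_x(X(y,\eta),\eta).\tag{2.1}$$
*If $|\Delta|\ge c>0$ everywhere, one can take $\phi$ regular with $\chi_\phi=\chi$ and $\phi(0,0)=0$. Its bounds then depend only on $c$ and the bounds for $\chi$.*

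*Proof.* The SG map $\Pi(y,\eta)=(X(y,\eta),\eta)$ has Jacobian $\Delta$. Let $\Omega$ be the exterior of a ball so large that $|\Delta|\ge c>0$ on $\Pi^{-1}(\Omega)$. Since $\Pi$ is proper, it is a finite covering over the connected set $\Omega$. For large $|\eta|$, the map $y\mapsto X(y,\eta)$ is a proper local diffeomorphism of $\mathbb R^n$, hence bijective. So the covering has one sheet.

Since $\chi$ is symplectic, $\Xi\cdot dX+y\cdot d\eta=d\sigma$ for a smooth real function $\sigma$ on $\mathbb R^{2n}$. On $\Omega$ put $\phi=\sigma\circ\Pi^{-1}$. This satisfies (2.1), and Lemma 1 gives the required estimates for $\phi_x$ and $\phi_\xi$. Extend $\phi$ smoothly by multiplying it by a cutoff equal to $1$ near infinity. Integration along rays gives $|\phi|\le C\langle x\rangle\langle\xi\rangle$.

If $|\Delta|\ge c$ everywhere, take $\Omega=\mathbb R^{2n}$. Then $\det\phi_{x\xi}=1/(\Delta\circ\Pi^{-1})$ is bounded away from zero, because $\Delta$ is bounded. ∎

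### 2.3 Twisted commutators

By (F1), $\tilde A_j=W_{\mathbf s_{j-1}}A_jW_{\mathbf s_j}^{-1}$ has the same type and phase as $A_j$, and order $\mathbf 0$. Moreover
$$\|\tilde A_j\|=\|A_j\|_{H^{\mathbf s_j}\to H^{\mathbf s_{j-1}}},\qquad \tilde A:=\tilde A_1\cdots\tilde A_M=\langle x\rangle^{-m}A\langle D\rangle^{-\mu}.$$
Therefore
$$\tilde A=\operatorname{Op}_\phi(\tilde a)\iff A=\operatorname{Op}_\phi(\langle x\rangle^m\langle\xi\rangle^\mu\tilde a).\tag{2.2}$$

For $p\in S^{\mathbf 1}$ define
$$\delta_p^\chi B=\operatorname{Op}(p)B-B\operatorname{Op}(p\circ\chi).$$
We omit the superscript when it is $\chi$. A telescoping sum gives
$$\delta_p(B_1\cdots B_M)=\sum_{j=1}^MB_1\cdots B_{j-1}\big(\delta^{\chi_j}_{p\circ\chi_1\circ\cdots\circ\chi_{j-1}}B_j\big)B_{j+1}\cdots B_M.\tag{2.3}$$

**Lemma 3.** *Fix $k_0$ and a bounded set $\mathcal B\subset S^{\mathbf 1}$. There are $l'$ and $C\ge1$ such that, for $0\le k\le k_0$, $p_i\in\mathcal B$ and positive $\nu_j\ge\|\tilde A_j\|$,*
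$$\|\delta_{p_1}\cdots\delta_{p_k}\tilde A\|\le N^k\prod_j\nu_j,\qquad N=C\sum_j\Big(1+\frac{\|a_j\|_{\mathbf m_j,l'}}{\nu_j}\Big).$$
*The constants depend only on $k_0$, on $\mathcal B$, and on bounds for the $\varphi_j$, the $\mathbf s_j$ and the maps $\chi_1\circ\cdots\circ\chi_j$.*

*Proof.* Let $B=\operatorname{Op}_\varphi(b)$ with $\varphi$ regular and $b\in S^{\mathbf 0}$. By (F1), both terms of $\delta_p^{\chi_\varphi}B$ have leading amplitude $p(x,\varphi_x)b$. So their difference is again of type I, with phase $\varphi$ and order $\mathbf 0$. Taking adjoints and using the last statement of (F1) gives the same conclusion for type II.

By iteration and (F2), any twisted commutator of $\tilde A_j$ of length at most $k_0$ arising from (2.3) has norm at most $C\|a_j\|_{\mathbf m_j,l'}$. Put $N_j=C(1+\|a_j\|_{\mathbf m_j,l'}/\nu_j)\ge1$. A factor that receives $k_j\ge0$ commutators then has norm at most $N_j^{k_j}\nu_j$. Apply (2.3) $k$ times and sum. The result is at most $(\sum_jN_j)^k\prod_j\nu_j$. ∎

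## 3. A sharp commutator criterion

**Proposition 4.** *Let $\chi^{\pm1}$ be SG maps, and let $\phi\in\mathcal P$ satisfy (2.1) outside a compact set. There is a bounded set $\mathcal B\subset S^{\mathbf 1}$ of compactly supported symbols with the following property. Suppose that $N\ge1$ and that a bounded operator $B$ satisfies*
$$\|\delta_{p_1}\cdots\delta_{p_k}B\|\le N^k\qquad(0\le k\le d(l)+1,\ \ p_i\in\mathcal B).\tag{3.1}$$
*Then $B=\operatorname{Op}_\phi(b)$ with $b\in C^l$ and $\|b\|_{\mathbf 0,l}\le C_lN^{d(l)}$.*

*If $\chi=\chi_\phi$ and $\phi$ ranges over a bounded set of regular phases, then $C_l$ and the bounds for $\mathcal B$ are uniform.*

*Proof.* The set $\mathcal B$ consists of the symbols $\lambda\rho$ of Step 2 and the symbols $p_\nu$ of Step 3.

**Step 1: kernels and dyadic decomposition.** For a bounded operator $Q$ define $K_Q\in\mathcal S'(\mathbb R^{2n})$ by
$$Qu(x)=(2\pi)^{-n}\int K_Q(x,\eta)\hat u(\eta)\,d\eta .$$
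We must estimate $b=e^{-i\phi}K_B$. Fourier inversion gives
$$K_{\operatorname{Op}(p)Q\operatorname{Op}(q)}=p(x,D_x)\,q(D_\eta,\eta)K_Q.\tag{3.2}$$
The operator on the right is the left quantization of $p(x,\xi)q(y,\eta)$ on $\mathbb R^{2n}_{x,\eta}$, with dual variables $(\xi,y)$.

For $p,q\in\mathcal S$, the value of (3.2) at $(x,\eta)$ is $[\operatorname{Op}(p)Q(q(\cdot,\eta)e^{i\langle\cdot,\eta\rangle})](x)$. Cauchy–Schwarz and Plancherel give
$$|K_{\operatorname{Op}(p)Q\operatorname{Op}(q)}(x,\eta)|\le\|p(x,\cdot)\|_{L^2}\,\|Q\|\,\|q(\cdot,\eta)\|_{L^2}.\tag{3.3}$$

Let $1=\sum_R\vartheta_R$, $R=1,2,4,\dots$, be a Littlewood–Paley partition of $\mathbb R^n$ with $R/3\le\langle x\rangle\le3R$ on $\operatorname{supp}\vartheta_R$. Put $\pi_{R,\Lambda}(x,\xi)=\vartheta_R(x)\vartheta_\Lambda(\xi)$ and
$$\Box_c(R,\Lambda)=\{(x,\xi):\ R/c\le\langle x\rangle\le cR,\ \ \Lambda/c\le\langle\xi\rangle\le c\Lambda\}.$$
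Choose cutoffs $\rho^c_{R,\Lambda}$ equal to $1$ near $\Box_c(R,\Lambda)$, supported in $\Box_{2c}(R,\Lambda)$, and bounded in $S^{\mathbf 0}$ for fixed $c$. Fix $c_0\ge1$ such that $\chi^{\pm1}$ map every $\Box_c$ into $\Box_{c_0c}$, and put $L=18c_0$.

Fix dyadic $R,\Lambda$. In $\mathcal S'$ we have
$$\pi_{R,\Lambda}K_B=\sum_{R_1,\Lambda_1}K^{R_1,\Lambda_1},\qquad K^{R_1,\Lambda_1}=K_{\operatorname{Op}(\pi_{R,\Lambda_1})\,B\,\operatorname{Op}(\pi_{R_1,\Lambda})}.$$
Each term is smooth and supported in $\Box_3(R,\Lambda)$. It suffices to prove, uniformly in $R$ and $\Lambda$, that
$$\sum_{R_1,\Lambda_1}\big\|(R\partial_x)^\beta(\Lambda\partial_\eta)^\alpha\big(e^{-i\phi}K^{R_1,\Lambda_1}\big)\big\|_\infty\le CN^{d(l)}\qquad(|\alpha+\beta|\le l).\tag{3.4}$$
Call a term *near* if both $R_1/R$ and $\Lambda_1/\Lambda$ lie in $[1/L,L]$. Otherwise call it *far*.

**Step 2: far terms.** Put $\lambda=\max(R\Lambda_1,R_1\Lambda)$ and $k=d(l)+1$. Let $p,q$ range over a bounded subset of $S^{\mathbf 0}$, with supports in $\Box_3(R,\Lambda_1)$ and $\Box_3(R_1,\Lambda)$ respectively. We claim that
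$$|K_{\operatorname{Op}(p)B\operatorname{Op}(q)}|\le C(R_1\Lambda_1)^{n/2}\min(1,N/\lambda)^k.\tag{3.5}$$
For $\lambda\le N$ this is (3.3). Otherwise choose $\rho$ as follows.

- If $\lambda=R\Lambda_1$, take $\rho=\rho^3_{R,\Lambda_1}$. Then $\rho=1$ near $\operatorname{supp}p$, and $\rho\circ\chi=0$ near $\operatorname{supp}q$ by the choice of $L$.
- If not, take $\rho=\rho^3_{R_1,\Lambda}\circ\chi^{-1}$. Then $\rho=0$ near $\operatorname{supp}p$, and $\rho\circ\chi=1$ near $\operatorname{supp}q$.

In both cases $\lambda\rho$ is bounded in $S^{\mathbf 1}$. So (3.1) gives $\|\delta_\rho^kB\|\le(N/\lambda)^k$.

Call a symbol negligible if it is $O(\lambda^{-j})$ in $\mathcal S$ for all $j$. In the first case, $\operatorname{Op}(p)\operatorname{Op}(1-\rho)$ and $\operatorname{Op}(\rho\circ\chi)\operatorname{Op}(q)$ have negligible symbols. Indeed, their expansions in (F1) vanish, while $\lambda^jp$ and $\lambda^j\rho\circ\chi$ are bounded in $S^{j\mathbf 1}$. In the second case the same argument applies to $\operatorname{Op}(p)\operatorname{Op}(\rho)$ and $\operatorname{Op}(1-\rho\circ\chi)\operatorname{Op}(q)$.

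Now expand
$$\delta_\rho^kB=\sum_{i=0}^k(-1)^i\binom ki\operatorname{Op}(\rho)^{k-i}B\operatorname{Op}(\rho\circ\chi)^i .$$
It follows that $\operatorname{Op}(p)B\operatorname{Op}(q)$ equals $\pm\operatorname{Op}(p)(\delta_\rho^kB)\operatorname{Op}(q)$ plus finitely many terms $\operatorname{Op}(p')B\operatorname{Op}(q')$. In each of these, $p'$ is $p$ or negligible, $q'$ is $q$ or negligible, and at least one of them is negligible. So (3.3) gives (3.5).

Applying $D_x^\beta D_\eta^\alpha$ to (3.2) replaces $p$ by $(\xi+D_x)^\beta p$ and $q$ by $(y+D_\eta)^\alpha q$. In (3.5) this costs a factor $C\Lambda_1^{|\beta|}R_1^{|\alpha|}$. Thus each derivative $R\partial_x$ or $\Lambda\partial_\eta$ costs at most $C\lambda$ on the kernel. On $e^{-i\phi}$ it costs at most $Cw$, where $w=R\Lambda$. A far term in (3.4) is therefore at most
$$C(\lambda+w)^l(R_1\Lambda_1)^{n/2}\min(1,N/\lambda)^k .$$

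For a given $\lambda$ we have $R_1\le\lambda/\Lambda$, $\Lambda_1\le\lambda/R$ and $1\le w\le\lambda^2$. The sum of $(R_1\Lambda_1)^{n/2}$ over these pairs is at most $C\lambda^nw^{-n/2}$, and
$$(\lambda+w)^l\lambda^nw^{-n/2}\le C\big(\lambda^{l+n}+\lambda^nw^{l-n/2}\big)\le C\lambda^{\max(l+n,\,2l)}=C\lambda^{d(l)}.$$
Summing over dyadic $\lambda$, the far terms contribute at most
$$C\sum_\lambda\lambda^{d(l)}\min(1,N/\lambda)^{d(l)+1}\le CN^{d(l)}.$$

**Step 3: near terms.** Their number is bounded. If $R\Lambda$ is bounded, so are all four scales, and (3.3) suffices. We may therefore assume that (2.1) holds on $\Box_{3L}(R,\Lambda)$.

Put $h=(R\Lambda)^{-1}$ and use the variables
$$z=(x',\xi')=(x/R,\xi/\Lambda),\qquad \zeta=(y',\eta')=(y/R,\eta/\Lambda).$$
Let $K'_Q(x',\eta')=K_Q(Rx',\Lambda\eta')$. The quantization in (3.2) becomes the semiclassical left quantization $\operatorname{Op}_h$ on $\mathbb R^{2n}_{x',\eta'}$. Our term becomes
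$$u=\operatorname{Op}_h(f_*)K'_B,\qquad f_*=\pi_{R,\Lambda_1}(x,\xi)\,\pi_{R_1,\Lambda}(y,\eta).$$
In the new variables $f_*$ is bounded in $C_c^\infty(\mathbb R^{4n})$. Let $\mathcal K=\operatorname{supp}f_*$.

We first show that, for $f$ in a bounded subset of $\mathcal S(\mathbb R^{4n})$,
$$\|\operatorname{Op}_h(f)K'_Q\|_{L^2}\le C\|Q\|.\tag{3.6}$$
The operator $P=\langle x/R\rangle^{-2n}\langle D/\Lambda\rangle^{-2n}$ has Hilbert–Schmidt norm $Ch^{-n/2}$. Hence $\|K'_{PQ}\|_{L^2}=Ch^{n/2}\|PQ\|_{HS}\le C\|Q\|$. Also $K'_Q=\langle hD_{x'}\rangle^{2n}\langle x'\rangle^{2n}K'_{PQ}$. The operator $\operatorname{Op}_h(f)\langle hD_{x'}\rangle^{2n}\langle x'\rangle^{2n}$ has a symbol bounded in $\mathcal S$, so it is uniformly bounded on $L^2$. This proves (3.6).

Next we compare two sets of defining functions for the graph of $\chi$, as in the theory of Lagrangian distributions [H, §25.1]. Let $\rho=\rho_{R,\Lambda}^{3Lc_0}$. Let $p_1,\dots,p_{2n}$ be the symbols $\Lambda x_i\rho$ and $R\xi_i\rho$, so that $hp_\nu=z_\nu\rho$. They are bounded in $S^{\mathbf 1}$. Define
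$$g_\nu(\zeta)=hp_\nu(\chi(y,\eta)),\qquad F_\nu(z,\zeta)=hp_\nu(x,\xi)-g_\nu(\zeta),\qquad \Phi(x',\eta')=h(\rho\phi)(x,\eta).$$
These functions are uniformly bounded with all derivatives in the new variables, and $\Phi=h\phi$ near $\operatorname{supp}u$. Let $G_1,\dots,G_{2n}$ be the components of $(\xi'-\Phi_{x'},\,y'-\Phi_{\eta'})$. With $D_i$ the derivatives in $(x',\eta')$,
$$\operatorname{Op}_h(F_\nu)K'_Q=hK'_{\delta_{p_\nu}Q},\qquad \operatorname{Op}_h(G_i)=e^{i\Phi/h}\,hD_i\,e^{-i\Phi/h}.\tag{3.7}$$

For $(z,\zeta)\in\mathcal K$, the cutoff $\rho$ equals $1$ near each of $(x,\xi)$, $\chi(y,\eta)$ and $(X(y,\eta),\eta)$. So $F=z-g(\zeta)$ there, and (2.1) gives $G_i(g(\zeta),\zeta)=0$. Thus
$$G_i=\sum_\nu c_{i\nu}F_\nu\ \text{ on }\mathcal K,\qquad c_{i\nu}=\int_0^1(\partial_{z_\nu}G_i)\big(g(\zeta)+t(z-g(\zeta)),\zeta\big)\,dt.\tag{3.8}$$
The $c_{i\nu}$ are uniformly bounded with all derivatives on $\mathbb R^{4n}$.

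Let $\mathcal E$ be the class of families $f$ which, for every $j$, can be written $f=f^{(j)}+h^jr^{(j)}$, with $f^{(j)},r^{(j)}$ bounded in $\mathcal S$ and $\operatorname{supp}f^{(j)}\subset\mathcal K$. Clearly $f_*\in\mathcal E$. Let $f\in\mathcal E$, and let $e$ be a symbol all of whose derivatives, including $e$ itself, are uniformly $O(1+|z|+|\zeta|)$. Then:

- $ef\in\mathcal E$, and $h^{-1}ef\in\mathcal E$ if $e=0$ on $\mathcal K$;
- $h^{-1}(e\#f-ef)$ and $h^{-1}(f\#e-ef)$ lie in $\mathcal E$, by the expansion of the semiclassical composition product $\#$ [Z, Chapter 4].

By (3.8), it follows that
$$G_i\#f=\sum_\nu f_\nu\#F_\nu+hf_0,\qquad f_\nu=c_{i\nu}f\in\mathcal E,\quad f_0\in\mathcal E .$$
Using (3.7) and dividing by $h$, we obtain
$$D_i\big(e^{-i\Phi/h}\operatorname{Op}_h(f)K'_Q\big)=e^{-i\Phi/h}\Big(\operatorname{Op}_h(f_0)K'_Q+\sum_\nu\operatorname{Op}_h(f_\nu)K'_{\delta_{p_\nu}Q}\Big).$$

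Iterate this identity and use (3.6) and (3.1). For $v=e^{-i\Phi/h}u$ we get
$$\|D^\gamma v\|_{L^2}\le CN^{|\gamma|}\qquad\text{for }|\gamma|\le l+n+1\le d(l)+1.$$
Sobolev's inequality on $\mathbb R^{2n}$, rescaled by $N$, reads
$$\|v\|_\infty\le CN^n\sum_{|\gamma|\le n+1}N^{-|\gamma|}\|D^\gamma v\|_{L^2}.$$
Applied to the derivatives of $v$, it gives $\|D^\gamma v\|_\infty\le CN^{l+n}\le CN^{d(l)}$ for $|\gamma|\le l$. This completes the proof of (3.4). ∎

## 4. Proof of Theorem A

**(1)⇒(2).** Take $\phi$ from Lemma 2. By Lemma 3, Proposition 4 applies to $\tilde A/\prod\nu_j$ for every $l$. Conclude by (2.2). Lemma 2 also gives the assertion about regular $\phi$.

**(2)⇒(3)** is trivial.

**(3)⇒(1).** By (2.2), $\tilde A=\operatorname{Op}_\phi(\tilde a)$ with $\tilde a$ of some order. Put
$$g(y,\eta)=y-\phi_\xi(X(y,\eta),\eta)\in S^{(1,0)}.$$
We claim that $|g|/\langle y\rangle\to0$ at infinity. Suppose instead that $|g(w_k)|\ge\varepsilon\langle y_k\rangle$ along a sequence $w_k=(y_k,\eta_k)\to\infty$. Take $q\in C_c^\infty(\mathbb R^{2n})$ with $q(0)=1$, supported in the ball of small radius $r$ about $0$. Put
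$$q_k(y,\eta)=q\Big(\frac{y-y_k}{\langle y_k\rangle},\frac{\eta-\eta_k}{\langle\eta_k\rangle}\Big),\qquad p_k=q_k\circ\chi^{-1},\qquad\lambda_k=\langle y_k\rangle\langle\eta_k\rangle\to\infty .$$
Then $p_k,q_k$ are bounded in $S^{\mathbf 0}$, and $\lambda_kp_k,\lambda_kq_k$ are bounded in $S^{\mathbf 1}$.

Suppose that $(x,\phi_x(x,\eta))\in\operatorname{supp}p_k$ and $(\phi_\xi(x,\eta),\eta)\in\operatorname{supp}q_k$ for some $(x,\eta)$. Then
$$|x-X(w_k)|\le Cr\langle y_k\rangle,\qquad|\eta-\eta_k|\le r\langle\eta_k\rangle,\qquad|\phi_\xi(x,\eta)-y_k|\le r\langle y_k\rangle .$$
The mean value theorem gives $|g(w_k)|\le C'r\langle y_k\rangle$, which is impossible for small $r$.

Hence, by (F1), the amplitudes of $\operatorname{Op}(p_k)\tilde A\operatorname{Op}(\lambda_kq_k)$ are bounded in $\mathcal S$. So $\|\operatorname{Op}(p_k)\tilde A\operatorname{Op}(q_k)\|\to0$. Lemma 3 gives $\|\delta_{p_k}\tilde A\|=O(\lambda_k^{-1})$. Together these yield $\|\tilde A\operatorname{Op}(q_k)^2\|\to0$.

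By (F1)–(F3) there is a bounded operator $P$ with $P\tilde A=I+K$, where $K$ has Schwartz kernel. Since $\|K\operatorname{Op}(q_k)\|=O(\lambda_k^{-1})$, we obtain $\|\operatorname{Op}(q_k)^2\|\to0$.

But a translation, a modulation and a dilation make $\operatorname{Op}(q_k)$ unitarily equivalent to $q(\lambda_k^{-1/2}x,\lambda_k^{-1/2}D)$. These operators are uniformly bounded and tend strongly to $I$. This contradiction proves the claim.

For $0<r<1/2$, Taylor's formula gives
$$|\partial_yg(y,\eta)|\le Cr+\frac{C}{r\langle y\rangle}\sup_{|y_1-y|\le r\langle y\rangle}|g(y_1,\eta)| .$$
So $\partial_yg=I-\phi_{\xi x}(X,\eta)\,\partial_yX$ tends to $0$ at infinity. Since $\phi_{\xi x}$ is bounded, (1) follows.

**The multi-product.** In (1.1) put $x_M=\varphi_{M,\xi}(x_{M-1},\xi)$ and $\xi_0=\varphi_{1,x}(x,\xi_1)$. The critical point equations then say that $(x_{j-1},\xi_{j-1})=\chi_j(x_j,\xi_j)$ for all $j$. So critical points correspond bijectively to solutions $x_M$ of $X(x_M,\xi)=x$.

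If $\inf|\Delta|>0$, the map $\Pi$ of Lemma 2 is a diffeomorphism. The critical point is then unique and smooth in $(x,\xi)$, and the critical value has gradient $(\xi_0,x_M)$. It therefore differs by a constant from the phase of Lemma 2.

Conversely, suppose that the multi-product $\phi$ exists and lies in $\mathcal P$. Then $\Pi$ is a proper bijection, hence a homeomorphism. By Sard's theorem, $\{\Delta\neq0\}$ is dense. On this open set the same computation gives (2.1), so $\phi_{\xi x}\,\partial_yX=I$ and $|\Delta|\ge c>0$. By continuity the bound holds everywhere. ∎

## 5. Proof of Theorem B

Fix $0<\kappa\le1$. Put $\gamma=1+\kappa=\cosh\theta$, $\omega=\sinh\theta$ and $T=T(\kappa)=\theta/\omega$. Let
$$\Gamma=\begin{pmatrix}-\gamma&-1\\1&\gamma\end{pmatrix},\qquad U(t)=\frac{\sinh(\theta-\omega t)}{\omega},\qquad V(t)=\frac{\sinh\omega t}{\omega}.$$
Since $\Gamma^2=\omega^2I$,
$$e^{t\Gamma}=\begin{pmatrix}U(t)&-V(t)\\V(t)&U(-t)\end{pmatrix}.$$
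The function $U$ is decreasing, with $U(0)=1$ and $U(T)=0$. The group law gives
$$\begin{aligned}U(\sigma+t)&=U(t)U(\sigma)-V(t)V(\sigma),\\ U(t)V(\sigma+t)&=V(t)U(\sigma+t)+V(\sigma).\end{aligned}\tag{5.1}$$
On $[0,T)$ the function $Z=V/U$ satisfies $Z'=1+2\gamma Z+Z^2$ and $-U'/U=\gamma+Z$.

### 5.1 Proof of (a)

Take $\kappa=n^{-1/2}$ and $t_j=n\tau(\varphi_j)$, so that $\sum t_j\le T$.

**One step.** Consider one phase, and let $t=n\tau(\varphi)$. In Euclidean and operator norms,
$$|J_\xi|\le\kappa t\langle x\rangle,\quad|J_x|\le\kappa t\langle\xi\rangle,\quad\|J_{x\xi}\|\le t,\quad\|J_{xx}\|\le t\frac{\langle\xi\rangle}{\langle x\rangle},\quad\|J_{\xi\xi}\|\le t\frac{\langle x\rangle}{\langle\xi\rangle}.\tag{5.2}$$
If $(x,\xi)=\chi_\varphi(y,\eta)$, corresponding tangent vectors satisfy
$$\dot y=(I+J_{\xi x})\dot x+J_{\xi\xi}\dot\eta,\qquad\dot\xi=J_{xx}\dot x+(I+J_{x\xi})\dot\eta,\tag{5.3}$$
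with $J$ evaluated at $(x,\eta)$. Put
$$u=\frac{|\dot y|}{\langle y\rangle},\quad v=\frac{|\dot\eta|}{\langle\eta\rangle},\quad u_+=\frac{|\dot x|}{\langle x\rangle},\quad v_+=\frac{|\dot\xi|}{\langle\xi\rangle}.$$
By (5.2), $\langle y\rangle\ge(1-\kappa t)\langle x\rangle$ and $\langle\xi\rangle\ge(1-\kappa t)\langle\eta\rangle$. So (5.3) gives
$$u\le\ell u_++sv,\qquad v_+\le su_++\ell v,\qquad\text{where } s=\frac t{1-\kappa t},\quad\ell=\frac{1+t}{1-\kappa t}.$$

We compare $s$ and $\ell$ with $Z$ and $1/U$. For $t>0$ we have $s'=(1+\kappa s)^2<1+2\gamma s+s^2$. Hence $s<Z$ on $(0,T)$. Next,
$$\frac{\ell'}{\ell}=\frac1{1+t}+\kappa(1+\kappa s)<\gamma+Z=-\frac{U'}U ,$$
so $\ell<1/U$ on $(0,T)$. Both $Z$ and $1/U$ tend to infinity at $T$. Thus for each $t\in(0,T]$ there is $\hat t\in[0,t)$ with $s(t)\le Z(\hat t)$ and $\ell(t)\le1/U(\hat t)$. For $t=0$ take $\hat t=0$. We obtain
$$U(\hat t)u\le u_++V(\hat t)v,\qquad U(\hat t)v_+\le V(\hat t)u_++v.\tag{5.4}$$

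**Iteration.** Suppose that $v\le Z(\sigma)u$, where $\sigma\ge0$ and $\sigma+\hat t<T$. The first relations in (5.4) and (5.1) give
$$u_+\ge\frac{U(\sigma+\hat t)}{U(\sigma)}\,u .$$
Hence $v\le V(\sigma)u_+/U(\sigma+\hat t)$. The second relations in (5.4) and (5.1) then give $v_+\le Z(\sigma+\hat t)u_+$.

Start from a vector $(\dot y,0)$ with $\sigma=0$, and apply $\chi_M,\dots,\chi_1$ in turn. Since $\hat\sigma=\sum\hat t_j<T$, we get
$$\frac{|\partial_yX\,\dot y|}{\langle X\rangle}\ge U(\hat\sigma)\frac{|\dot y|}{\langle y\rangle}.$$
Also $\langle y\rangle\le\prod_j(1+\kappa t_j)\langle X\rangle\le3\langle X\rangle$. Therefore $|\Delta|\ge(U(\hat\sigma)/3)^n>0$.

If $\sum\tau(\varphi_j)\le\tau<\tau_n^*$, then $U(\hat\sigma)\ge U(n\tau)>0$, which gives the uniform bound. The remaining assertions follow from Theorem A. ∎

### 5.2 Proof of (b) and (c)

Take $\kappa=n^{-1/2}$ for (b) and $\kappa=1/n$ for (c). Fix $t$ with $T(\kappa)<t<n\tau$.

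**A linear recursion.** Define a matrix $L_\varepsilon:(u,v)\mapsto(u_+,v_+)$ by
$$(1-\kappa\varepsilon)u=(1+\varepsilon)u_++\varepsilon v,\qquad(1-\kappa\varepsilon)v_+=\varepsilon u_++(1+\varepsilon)v.\tag{5.5}$$
Then $L_\varepsilon=I+\varepsilon\Gamma+O(\varepsilon^2)$, so $(L_{t/M}^M)_{11}\to U(t)<0$ as $M\to\infty$. Fix $M>4t$ for which this entry is negative. Since $L_0=I$, there is $\varepsilon\in(0,t/M)$ with
$$(L_\varepsilon^M)_{11}=0.\tag{5.6}$$
We now realize (5.5) along a sequence of orbits tending to infinity.

**The phases.** Let $e=n^{-1/2}(1,\dots,1)$ and $E=ee^{\mathsf T}$; every entry of $E$ is $1/n$. For $z=(z_1,z_2)\in\mathbb R^{2n}$ put
$$Q(z)=\tfrac12(e\cdot z_1)^2+(1+\kappa)(e\cdot z_1)(e\cdot z_2)+\tfrac12(e\cdot z_2)^2 .$$
Take a smooth $\beta_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\delta<1/2$ put
$$\beta(z)=\beta_0\Big(\frac{\log|z|}{\log\delta}\Big),\qquad f=\beta Q.$$
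Then $f=Q$ near $0$, and $f$ is supported in $|z|\le\delta$. Moreover $|z||\beta'|+|z|^2|\beta''|\le C/|\log\delta|$. Hence, uniformly as $\delta\to0$,
$$f=o(1),\qquad f'=o(1),\qquad f''=\beta Q''+o(1).$$

Put $c=1-\kappa\varepsilon$, $r_{jk}=4^kc^{-(M-j+1)}$ and $\rho_{jk}=4^kc^{M-j}$. Choose $k_0$ so that all these numbers exceed $1/\delta$ for $k\ge k_0$. Define $\varphi_j=x\cdot\xi+J_j$, where
$$J_j=-\kappa\varepsilon(e\cdot x)(e\cdot\xi)+\varepsilon\sum_{k\ge k_0}r_{jk}\rho_{jk}\,f\Big(\frac x{r_{jk}}-e,\ \frac\xi{\rho_{jk}}-e\Big).$$
The summands have disjoint supports. On the $k$-th support, $\langle x\rangle=(1+o(1))r_{jk}$ and $\langle\xi\rangle=(1+o(1))\rho_{jk}$. In particular $J_j\in S^{\mathbf 1}$.

**Their size.** The weighted first derivatives of $J_j$ are at most $\varepsilon(\kappa n^{-1/2}+o(1))$, and $\kappa n^{-1/2}\le1/n$. Up to errors $\varepsilon\,o(1)$, the weighted $xx$, $x\xi$ and $\xi\xi$ Hessian blocks are
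$$\varepsilon\beta E,\qquad\varepsilon\big(-\kappa+(1+\kappa)\beta\big)E,\qquad\varepsilon\beta E,$$
with $\beta=0$ outside the supports. Thus $\tau(\varphi_j)\le\varepsilon(1/n+o(1))$.

Also $|J_j|\le\varepsilon(\kappa+o(1))\langle x\rangle\langle\xi\rangle$. So for $\kappa=1/n$ the same bound holds for $\bar\tau(\varphi_j)$.

Since $M\varepsilon/n<\tau$, the required sum is less than $\tau$ for small $\delta$. Since $\varepsilon<1/4$, the bounds (5.2) show that each $\varphi_j$ is a regular phase.

**Vanishing of $\Delta$.** At $(r_{jk}e,\rho_{jk}e)$ the summands have zero gradient. Hence $\chi_j$ maps $(cr_{jk}e,\rho_{jk}e)$ to $(r_{jk}e,c\rho_{jk}e)$. These points form the orbit of $(4^ke,4^ke)$ under $\chi_M,\dots,\chi_1$.

Drop the indices. At $(re,\rho e)$ we have
$$J_{xx}=\varepsilon(\rho/r)E,\qquad J_{x\xi}=\varepsilon E,\qquad J_{\xi\xi}=\varepsilon(r/\rho)E.$$
For real $u,v,u_+,v_+$ substitute
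$$\dot y=u\,cr\,e,\qquad\dot\eta=v\rho\,e,\qquad\dot x=u_+r\,e,\qquad\dot\xi=v_+c\rho\,e .$$
Then (5.3) becomes exactly (5.5). By (5.6), $\partial_yX(4^ke,4^ke)\,e=0$ for all $k\ge k_0$. So $\Delta$ vanishes along a sequence tending to infinity, and Theorem A completes the proof. ∎

## 6. Proof of Theorem C

### 6.1 The upper bound

We first show that the partial products $\chi_1\circ\cdots\circ\chi_j$ are SG maps with bounds independent of $j$ and $M$.

For a regular phase,
$$\chi_\varphi-\mathrm{id}=(-J_\xi,J_x)\circ(\varphi_\xi,\xi)^{-1},\qquad\chi_\varphi^{-1}-\mathrm{id}=(J_\xi,-J_x)\circ(x,\varphi_x)^{-1}.$$
By Lemma 1, the $k$-th seminorms of $\chi_i^{\pm1}-\mathrm{id}$ in $S^{(1,0)}\times S^{(0,1)}$ are at most $\varepsilon_{i,k}=C_k\|J_i\|_{\mathbf 1,k+1}$. By (1.3), $\sum_i\varepsilon_{i,k}$ is bounded for each $k$.

Each $\chi_i^{\pm1}$ multiplies $\langle y\rangle$ and $\langle\eta\rangle$ by at most $1+C\varepsilon_{i,0}$. So these weights are uniformly comparable along all partial orbits.

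Fix $j$ and put $G_i=\chi_i\circ\cdots\circ\chi_j$, with $G_{j+1}=\mathrm{id}$. Then
$$G_i=G_{i+1}+(\chi_i-\mathrm{id})\circ G_{i+1}.$$
Let $g_{i,k}$ be the supremum of the weighted derivatives of $G_i$ of order exactly $k\ge1$. Suppose the derivatives of lower order are uniformly bounded. The chain rule gives
$$g_{i,k}\le(1+C\varepsilon_{i,k})\,g_{i+1,k}+C\varepsilon_{i,k}.$$
Hence $1+g_{i,k}\le C\exp(C\sum_i\varepsilon_{i,k})$. Induction on $k$ proves the assertion.

By Lemma 2, $\phi$ now lies in a bounded set of regular phases once $\phi(0,0)$ is subtracted. This subtraction does not change the seminorms of $a$. The constants in Proposition 4, and in Lemma 3 with $k_0=d(l)+1$, are therefore independent of $M$. Apply them to $B=\tilde A/\prod\nu_j$ and use (2.2). This gives (1.4). ∎

### 6.2 Optimality

Choose smooth $\psi,\tilde\psi:\mathbb R^n\to[0,1]$ supported in the unit ball, with $\psi(0)=1$ and $\tilde\psi=1$ on $\operatorname{supp}\psi$. For smooth real $g$,
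$$\psi e^{iNg}=\psi\cdot(\tilde\psi e^{ig})^N .$$
Evaluate this at $x$, $x/N$, $D$ or $D/N$. In each case we get a product of $N+1$ contractions whose symbols are bounded in $S^{\mathbf 0}$ uniformly in $N$.

The two examples below use at most four such blocks. We take $N=\lfloor M/4\rfloor-1$ and add identity factors to reach exactly $M$ factors. Recall that $A=\operatorname{Op}(a)$ implies $a(x,\eta)=e^{-ix\cdot\eta}A(e^{i\langle\cdot,\eta\rangle})(x)$.

**Growth $M^{2l}$.** Let $b_N(z)=\psi(z)e^{-iNz_1}$ and $A=b_N(D)\,b_N(x)$. With $e_1$ the first coordinate vector,
$$a(x,Ne_1)=e^{-iNx_1}w(x-Ne_1),\qquad w=\psi(D)\psi .$$
Here $\operatorname{Re}w(0)=(2\pi)^{-n}\iint\cos(y\cdot\xi)\psi(y)\psi(\xi)\,dy\,d\xi>0$. So
$$|\partial_{x_1}^la(Ne_1,Ne_1)|=N^l|w(0)|+O(N^{l-1}).$$
Including the weight $\langle x\rangle^l$, we get $\|a\|_{\mathbf 0,l}\ge cN^{2l}$ for large $N$.

**Growth $M^{l+n}$.** Let $c_N(z)=\psi(z)e^{iN|z|^2/2}$ and
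$$A=c_N(D/N)\,c_N(x)\,c_N(D)\,c_N(x/N).$$
Put $E_N=e^{-i|D|^2/(2N)}$. These operators are equicontinuous on $\mathcal S$ and tend to the identity there. Completing the square gives, for $f\in\mathcal S$,
$$\mathcal F\big[fe^{iN|\cdot|^2/2}\big](N\xi)=(2\pi i/N)^{n/2}e^{-iN|\xi|^2/2}(E_Nf)(\xi).\tag{6.1}$$

By (6.1), the two rightmost blocks map the constant function $1$ to $(2\pi iN)^{n/2}w_N$, where $w_N=\mathcal F^{-1}(\psi E_N\psi)$. Using (6.1) again,
$$a(x,0)=(A1)(x)=(2\pi iN)^n(\mathcal F^{-1}f_N)(Nx),\qquad f_N=\psi E_N(\psi w_N).$$
In $\mathcal S$ we have $f_N\to\psi^2\mathcal F^{-1}(\psi^2)$, and this limit is nonzero at the origin. Hence $\sup_x|\partial_{x_1}^la(x,0)|\ge cN^{n+l}$ for large $N$.

The first example attains $M^{d(l)}$ when $l\ge n$, and the second when $l\le n$. This completes the proof of Theorem C. ∎
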